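\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\Oh}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\bnd}{\partial}
\newcommand{\reach}{\mathrm{Reach}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\rev}{\mathrm{rev}}

\title{Dynamic Planar Reachability via Partition Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reachability queries in an $n$-vertex planar digraph whose edges are
inserted and deleted over time. Karczmarz and W{\l}odarczyk~\cite{KW} recently
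broke two long-standing barriers for this problem, with time $\Ot(n^{0.49})$ per
operation offline and randomized time $\Oh(n^{0.664})$ online. We give simpler
proofs of both theorems, which also yield slightly stronger statements:
\begin{enumerate}
\item a deterministic offline algorithm with time $\Oh(n^{0.477})$ per operation;
\item a deterministic online data structure with query time and amortized update
time $\Oh(n^{0.652})$.
\end{enumerate}
The simplification comes from one elementary lemma. We partition the relevant
vertices into classes and store each reachability set as a union of classes with
a list of exceptions. When a list gets too long, we split the classes. A halving
argument shows that this rarely happens. As a result, we do not need the Stabbing
Number Theorem, the data structure built around it, the sharpened bound on the VC
dimension, or decremental transitive closure.
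\end{abstract}

\section{Introduction}

In fully dynamic reachability, a digraph $G$ on a fixed set of $n$ vertices
changes one edge at a time, and between the changes we are asked whether a given
vertex $u$ reaches a given vertex $v$. We assume that $G$ stays planar, though its
embedding may change arbitrarily. An \emph{online} algorithm must answer each
query on arrival, whereas an \emph{offline} algorithm sees all the operations in
advance.

\subsection{The two barriers}

Subramanian~\cite{Sub} solved the online problem in time $\Ot(n^{2/3})$ per
operation in 1993. Diks and Sankowski~\cite{DS} reached $\Ot(\sqrt n)$ for updates
that respect a fixed embedding. Offline, the same bound for arbitrary updates
follows from Thorup's reachability oracle~\cite{Thorup}; see
\cite[Section~2.1]{KW}. The exponents $2/3$ and $1/2$ were first improved by
Karczmarz and W{\l}odarczyk~\cite{KW}, and we know of no other proof of their
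results. Table~\ref{tab:results} lists the bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
model & time & reference\\ \hline
offline & $n^{1/2}$ & via \cite{Thorup}\\
offline & $n^{0.49}$ & \cite{KW}\\
offline & $n^{10/21}\le n^{0.477}$ & Theorem~\ref{thm:offline}\\ \hline
online & $n^{2/3}$ & \cite{Sub}\\
online, Monte Carlo & $n^{0.664}$ & \cite{KW}\\
online & $n^{28/43}\le n^{0.652}$ & Theorem~\ref{thm:online}\\ \hline
\end{tabular}
\caption{Time per operation for dynamic planar reachability without a fixed
embedding, up to logarithmic factors.}
\label{tab:results}
\end{table}

\subsection{Our main theorems}

The next two statements imply Theorems~1 and~2 of~\cite{KW}, respectively.

\begin{theorem}\label{thm:offline}
There is a deterministic algorithm that takes an $n$-vertex planar digraph and a
sequence of $t$ operations, each a reachability query or a planarity-preserving
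edge insertion or deletion, and answers all the queries in time
$\Ot(n+t\cdot n^{10/21})$.
\end{theorem}

\begin{theorem}\label{thm:online}
After $\Ot(n)$ preprocessing, a deterministic online data structure can handle
planarity-preserving edge insertions and deletions in an $n$-vertex planar digraph
in amortized time $\Ot(n^{28/43})$, and reachability queries in worst-case time
$\Ot(n^{28/43})$.
\end{theorem}

Theorem~\ref{thm:offline} uses two classical results: the Sauer--Shelah Lemma and
Thorup's labels. Theorem~\ref{thm:online} also uses $r$-divisions with few holes.

\subsection{Relation to earlier work}

We keep the outer structure of the algorithms of~\cite{KW}. Faithful emulators,
the two layers of chunks, the nested divisions, and the use of segment trees to
turn intervals into emulators all come from that paper. We change how reachability
is computed inside this structure, and this removes four parts of their proof.

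\begin{enumerate}
\item To find what each vertex of an emulator $H$ reaches among $k$ terminals,
\cite{KW} keeps a dictionary of the sets seen so far. For each new set it reruns
the algorithm behind the Stabbing Number Theorem of Chazelle and Welzl~\cite{CW}.
This takes time $\Ot(|H|k^{2/3}+k^9)$, and a further blocking step is needed when
$k$ is large. Lemma~\ref{lem:main} replaces all of this by a single pass that
takes time $\Ot(|H|k^{4/5})$ for every $k$.
\item The exponent $0.49$ in~\cite{KW} relies on a case analysis that lowers the
VC dimension of planar reachability from four to three. For us the easy bound of
four suffices.
\item Faithful emulators are built in~\cite{KW} by reorganizing Thorup's
recursion. We read them off his unmodified labels (Lemma~\ref{lem:faithful}).
\item The online algorithm of~\cite{KW} modifies the internals of a randomized
decremental transitive closure structure~\cite{Kar}. We use no decremental
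structure, because Lemma~\ref{lem:main} supplies the same information.
\end{enumerate}

The ideas in Lemma~\ref{lem:main} have precedents. Ducoffe, Habib, and
Viennot~\cite{DHV} propagate compressed sets of bounded VC dimension along the
edges of a graph. Duraj, Konieczny, and Pot\k{e}pa~\cite{DKP} avoid the
Chazelle--Welzl algorithm by refining a partition with a \emph{random} sample and
counting the classes by the Sauer--Shelah Lemma; see also Dreier and
Kuske~\cite{DK}. We instead refine with exactly those sets that the computation
fails to compress. We bound their number by the smaller-half argument familiar
from Hopcroft's algorithm~\cite{Hop}.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim}
contains two basic lemmas. Sections~\ref{sec:faithful} and~\ref{sec:refine}
provide the tools shared by both algorithms. We prove Theorem~\ref{thm:offline} in
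Section~\ref{sec:offline} and Theorem~\ref{thm:online} in
Section~\ref{sec:online}, and close with Section~\ref{sec:conclusion}. The
appendix recalls how Thorup's labels are built.

\section{Overview}\label{sec:overview}

\paragraph{Offline reachability.}
A run of $p$ operations mentions at most $2p$ vertices. In time $\Ot(n)$, the rest
of the graph can be replaced by a digraph $H$ of size $\Ot(p)$. Searching $H$ at
every query costs $\Ot(n/p+p)$ per operation, which is at best about $\sqrt n$.
To do better, it suffices to compute reachability among $k$ vertices of $H$
polynomially faster than by $k$ searches, since one such computation serves $k/2$
consecutive operations.

\paragraph{Partition refinement.}
The textbook method visits $H$ in reverse topological order and takes unions of
$k$-bit vectors. We run the same method with shorter vectors: one bit for each
class of a partition, and at most $k^{4/5}$ exceptions. When a set needs more
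exceptions, we cut the classes along it. Every exception then lands in a class of
at most half the previous size, so there are at most $k^{1/5}\log_2 k$ cuts.
Planarity implies that $q$ cuts create $\Oh(q^4)$ classes. Hence all vectors have
length $\Ot(k^{4/5})$.

\paragraph{Online reachability.}
Subramanian divides the graph into pieces of size $r$ and replaces each by a
digraph of size $\Ot(\sqrt r)$. A query costs $\Ot(n/\sqrt r)$, and an update
recomputes $\Oh(1)$ replacements in time $\Ot(r)$. We need to make the second cost
sublinear in $r$. Subdividing a piece lets us maintain a digraph of size slightly
above $\sqrt r$ for it. Partition refinement on that digraph gives all
reachabilities among its $\Oh(\sqrt r)$ terminals in time slightly above
$r^{9/10}$. From these we rebuild Subramanian's replacement by binary search.

\section{Preliminaries}\label{sec:prelim}

Digraphs have no parallel edges, $|G|=|V(G)|+|E(G)|$, and $G^{\rev}$ is $G$ with
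its edges reversed. We write $u\leadsto v$ if there is a dipath, possibly of length
zero, from $u$ to $v$. The set $\reach_G(v,X)$ consists of all $x\in X$ with
$v\leadsto x$ in $G$. The notation $\Ot$ suppresses factors polylogarithmic in
$n$. We ignore the rounding of parameters.

\subsection{VC dimension}

A family of subsets of $[q]$ \emph{shatters} $Z\sub[q]$ if each subset of $Z$ is
the intersection of $Z$ with a member of the family. By the Sauer--Shelah
Lemma~\cite{Sauer}, a family that shatters no set of size $d+1$ has at most
$\sum_{i\le d}\binom qi$ members. The next lemma is a known consequence of the
work of Le and Wulff-Nilsen~\cite{LW}. We include a proof, which builds a minor in
the manner of Chepoi, Estellon, and Vax\`es~\cite{CEV}.

\begin{lemma}\label{lem:types}
Let $v_1,\dots,v_q$, $q\ge1$, be vertices of a planar digraph $G$. Call
$\{i : v_i\leadsto w\}$ the \emph{type} of a vertex $w$. Then the vertices of $G$
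have $\Oh(q^4)$ distinct types.
\end{lemma}

\begin{proof}
It suffices to show that the types shatter no five indices. Suppose they shatter
$\{1,\dots,5\}$, and discard the other indices. For all $i\ne j$ there is a vertex
$w_{ij}$ of type $\{i,j\}$. Types can only grow along a dipath, and $v_i$ reaches
$w_{ij}$ for every $j\neq i$, so $v_i$ has type $\{i\}$. The set $V_i$ of vertices
of type $\{i\}$ is connected, because a dipath from $v_i$ to a vertex of $V_i$
stays in $V_i$. Dipaths from $v_i$ and $v_j$ to $w_{ij}$ visit only the types
$\{i\}$, $\{j\}$, and $\{i,j\}$. Their union thus contains an undirected path from
$V_i$ to $V_j$ whose inner vertices have type $\{i,j\}$. These five sets and ten
paths form a $K_5$-minor, a contradiction.
\end{proof}

\subsection{Reachability emulators}

We use faithfulness~\cite{KW} in the following concrete form.

\begin{definition}
Let $G$ be a digraph and let $X\sub V(G)$ be a set of \emph{terminals}. An
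\emph{emulator} for $(G,X)$ is a digraph $H$ with $X\sub V(H)$ such that
$\reach_H(v,X)=\reach_G(v,X)$ for all $v\in X$. It is \emph{faithful} if
$V(H)\sub V(G)$ and this equality holds for all $v\in V(H)$.
\end{definition}

Both properties survive when $X$ is replaced by a subset. They also survive gluing
along terminals.

\begin{lemma}\label{lem:glue}
For $i\in[\ell]$ let $H_i$ be an emulator for $(G_i,X_i)$. Assume that a vertex of
$G_i$ or $H_i$ outside $X_i$ never occurs in $G_j$ or $H_j$ with $j\ne i$. Then
$\bigcup_i H_i$ is an emulator for $(\bigcup_i G_i,\bigcup_i X_i)$, and it is
faithful if every $H_i$ is.
\end{lemma}

\begin{proof}
Take a dipath between terminals in $\bigcup_i G_i$ and cut it at every terminal.
Each segment lies in a single $G_i$ and has both ends in $X_i$, so it can be
replaced by a dipath in $H_i$. The same works with $G$ and $H$ exchanged. If the
dipath starts at a non-terminal of $H_i$ instead, then its first segment lies in
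$G_i$ (or $H_i$) and ends in $X_i$. Faithfulness of $H_i$ lets us replace that
segment too.
\end{proof}

A digraph in which all vertices are terminals is its own faithful emulator. So
Lemma~\ref{lem:glue} allows us to add the same edges between terminals to a
digraph and to its (faithful) emulator.

\section{Constructing a faithful emulator}\label{sec:faithful}

A \emph{position} on a dipath $Q$ is a pair $(Q,a)$ with $a\in V(Q)$. The basic
version of Thorup's oracle stores the following labels (see also
Appendix~\ref{app:labels}).

\begin{theorem}[{\cite[Section~2]{Thorup}}]\label{thm:labels}
For an $n$-vertex planar digraph $G$, one can compute in time $\Oh(n\log n)$ a
family of dipaths of $G$ and, for each vertex $v$, sets $\Out(v)$ and $\In(v)$ of
$\Oh(\log n)$ positions on these dipaths, such that:
\begin{enumerate}
\item[(i)] $v\leadsto a$ for all $(Q,a)\in\Out(v)$, and $b\leadsto v$ for all
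$(Q,b)\in\In(v)$;
\item[(ii)] if $u\leadsto v$, then there are $(Q,a)\in\Out(u)$ and
$(Q,b)\in\In(v)$ with $b$ at or after $a$ on $Q$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:faithful}
For a planar digraph $G$ and $X\sub V(G)$, a faithful emulator for $(G,X)$ of size
$\Ot(|X|)$ can be computed in time $\Ot(|G|)$.
\end{lemma}

\begin{proof}
Mark the positions in $\In(x)$ for all $x\in X$. Let $V(H)$ consist of $X$ and the
vertices at marked positions. Add an edge
\begin{enumerate}
\item[(a)] from $v$ to the first marked position at or after $a$ on $Q$, if there
is one, for each $v\in V(H)$ and $(Q,a)\in\Out(v)$;
\item[(b)] from each marked position to the next marked position on the same dipath;
\item[(c)] from $b$ to $x$, for each $x\in X$ and $(Q,b)\in\In(x)$.
\end{enumerate}
This gives $\Oh(|X|\log n)$ vertices and $\Oh(|X|\log^2 n)$ edges, which we find
by sorting and binary search. By~(i), the tail of each edge reaches its head in
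$G$. Conversely, let $v\in V(H)$ reach $x\in X$ in $G$, and take $(Q,a)$ and
$(Q,b)$ from~(ii). Since $(Q,b)$ is marked, $v$ reaches $x$ in $H$ by an
edge~(a), some edges~(b), and an edge~(c).
\end{proof}

\section{Reachability sets by partition refinement}\label{sec:refine}

The following lemma is the core of both algorithms. Its algorithm sees only $H$
and $Y$; the planar digraph $G$ appears only in the analysis.

\begin{lemma}\label{lem:main}
Let $H$ be a faithful emulator for $(G,Y)$, where $G$ is planar and $|Y|=k\ge1$.
In time $\Ot(|H|\cdot k^{4/5})$ one can compute an ordering of $Y$ and, for every
$v\in V(H)$, a sorted list of $\Ot(k^{4/5})$ disjoint intervals of this ordering
whose union is $\reach_G(v,Y)$.
\end{lemma}

\begin{proof}
Put $\lambda=k^{4/5}$ and $R(v)=\reach_H(v,Y)=\reach_G(v,Y)$. We maintain a
partition of $Y$ into \emph{classes}, starting with the single class $Y$. A
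\emph{code} consists of one bit per class and a list $D\sub Y$ of
\emph{exceptions}. It represents the symmetric difference of $D$ and the union of
the classes with bit~$1$.

To unite two codes, take the OR of their bits. This is correct for each element
that is an exception in neither code, so we find the new exceptions by testing the
old ones. Merging in pairs, as in merge sort, we can therefore unite any number of
codes in time near-linear in their total size.

\paragraph{Algorithm.}
Visit the strongly connected components $K$ of $H$ in reverse topological order.
All $v\in K$ have the same set $R(v)$. We compute and store a code for it with at
most $\lambda$ exceptions, in three steps.
\begin{enumerate}
\item \emph{Unite.} Take the code with zero bits and exceptions $K\cap Y$, and
unite it with the stored codes of the heads of all edges leaving $K$. The result
represents $R(v)$. Let $D$ be its exceptions.
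\item \emph{Take majorities.} For each class $C$ with $|C\cap D|>|C|/2$, flip the
bit of $C$ and replace the exceptions $C\cap D$ by $C\sm D$. The code still
represents $R(v)$, and now $|C\cap D|\le|C|/2$ for every class $C$.
\item \emph{Refine, if $|D|>\lambda$.} From each class $C$ that meets $D$, split
off $C\cap D$ as a new class. In all earlier codes, give the new class the same
bit as $C$; these codes stay valid with their old exceptions. In the current code,
give it the opposite bit, and finally erase $D$.
\end{enumerate}

\paragraph{The number of classes.}
Each refinement moves more than $\lambda$ elements to classes of at most half the
size of their previous ones. Classes never grow, so this happens to any one
element at most $\log_2k$ times. The number of refinements is therefore
\[
q\le \frac{k\log_2k}{\lambda}=k^{1/5}\log_2k .
\]
A refinement at $v$ replaces each class $C$ by the non-empty sets among
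$C\cap R(v)$ and $C\sm R(v)$. So after refinements at $v_1,\dots,v_q$, two
elements of $Y$ share a class exactly when they have the same type in $G$ with
respect to $v_1,\dots,v_q$. By Lemma~\ref{lem:types}, there are never more than
$\Oh(1+q^4)=\Ot(\lambda)$ classes.

\paragraph{Running time and output.}
Every stored code has size $\Ot(\lambda)$, so Step~1 takes time $\Ot(|H|\lambda)$
over all components. Step~2 is linear in the size of the code it receives, since
a flipped class has fewer than $2|C\cap D|$ elements. Step~3 takes time $\Oh(|H|)$
per new class, hence $\Ot(|H|\lambda)$ in total.

At the end, order $Y$ class by class. A union of classes consists of
$\Ot(\lambda)$ intervals, and each exception adds at most one more. Sorting the
exceptions of each code yields the required lists.
\end{proof}

\section{Offline Dynamic Reachability}\label{sec:offline}

We insert Lemma~\ref{lem:main} into the two-layer scheme of~\cite{KW}. As there,
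$G\ominus X$ denotes $G$ without the edges that have both ends in $X$. Below, $G$
always means the current graph.

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Cut the sequence into \emph{large chunks} of $p=n^{11/21}$ operations, and cut
each of these into \emph{small chunks} of $k=n^{5/21}$ operations.

Let $X$ be the set of at most $2p$ vertices mentioned in a large chunk. The graph
$G\ominus X$ does not change during this chunk. At its start, we compute a
faithful emulator $H$ for $(G\ominus X,X)$ of size $\Ot(p)$ by
Lemma~\ref{lem:faithful}. During the chunk we maintain $G[X]$, which is planar and
so has size $\Oh(p)$.

Let $Y\sub X$ be the set of at most $2k$ vertices mentioned in a small chunk. The
planar graph $G\ominus Y=(G\ominus X)\cup(G[X]\ominus Y)$ does not change during
this chunk. By Lemma~\ref{lem:glue}, $H\cup(G[X]\ominus Y)$ is a faithful emulator
for $(G\ominus Y,X)$, and thus for $(G\ominus Y,Y)$. We apply Lemma~\ref{lem:main}
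to it and write down the digraph $J$ on $Y$ whose edges are the pairs $(u,v)$ with
$u\leadsto v$ in $G\ominus Y$. This takes time $\Ot(pk^{4/5}+k^2)$. By
Lemma~\ref{lem:glue}, $J\cup G[Y]$ is an emulator for $(G,Y)$ throughout the small
chunk. We answer each query by searching it, in time $\Oh(k^2)$.

A large chunk therefore takes time
\[
\Ot\Bigl(n+\frac pk\cdot pk^{4/5}+pk^2\Bigr)=\Ot(n),
\]
because $p^2k^{-1/5}=pk^2=n$. There are $\lceil t/p\rceil$ large chunks, which
gives $\Ot(n+t\cdot n^{10/21})$ in total.
\end{proof}

\section{Online Dynamic Reachability}\label{sec:online}

We first recall $r$-divisions. Then we show how to compress one piece using
Lemma~\ref{lem:main}, and finally we assemble the data structure.

\subsection{Graph partitions}

An \emph{$r$-division} writes an $n$-vertex digraph as the union of $\Oh(1+n/r)$
edge-disjoint subgraphs, called \emph{pieces}. Each piece $P$ has $\Oh(r)$
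vertices, and the set $\bnd P$ of vertices it shares with other pieces has size
$\Oh(\sqrt r)$.

\begin{theorem}[Klein, Mozes, and Sommer~\cite{KMS}]\label{thm:division}
For a planar digraph and any $r$ above an absolute constant, one can compute in
linear time an $r$-division and a plane embedding of each piece $P$ in which
$\bnd P$ lies on $\Oh(1)$ faces.
\end{theorem}

The result is stated in~\cite{KMS} for triangulations. As usual, we triangulate
the underlying graph first, then discard the added edges and keep each original
edge in one piece only. Removing edges only merges faces.

Call a partition of a set $Z\sub V(P)$ into ordered lists \emph{facial} if the
following graph can be drawn in the plane: $P$ together with one new \emph{apex}
per list, adjacent to the members of that list, with the edges around each apex
appearing in list order. Theorem~\ref{thm:division} gives a facial partition of
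$\bnd P$ into $\Oh(1)$ lists. Indeed, assign each vertex of $\bnd P$ to one of the
$\Oh(1)$ faces containing it, and draw an apex inside each of these faces. A
facial partition stays facial when edges of $P$ are deleted.

\subsection{The boundary emulator}

The next lemma is the interval property behind Subramanian's
construction~\cite{Sub}; versions for several faces appear in~\cite{DS,IKLS}.

\begin{lemma}\label{lem:interval}
Let $A$ and $B$ be two distinct lists of a facial partition in $P$, or two
disjoint intervals of one list. Let $B'=\bigcup_{a\in A}\reach_P(a,B)$, ordered as
in $B$. For every $a\in A$, the set $\reach_P(a,B)$ is a possibly empty cyclic
interval of $B'$.
\end{lemma}

\begin{proof}
We can draw $P$ with separate apices $\alpha$ for $A$ and $\beta$ for $B$. (If $A$
and $B$ come from one list, delete the other edges at its apex and pull the apex
apart.) Let $S$ be the set of vertices that $a$ reaches in $P$. If the claim
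fails, there are $b_1,b_2,b_3,b_4\in B'$ in cyclic order with $b_1,b_3\in S$ and
$b_2,b_4\notin S$. An undirected path from $b_1$ to $b_3$ inside $S$, closed up
through $\beta$, is a cycle that separates $b_2$ from $b_4$. On the other hand,
there are dipaths from $A$ to $b_2$ and to $b_4$, and they avoid $S$ because their
ends do. Together with $\alpha$, they connect $b_2$ to $b_4$ without meeting the
cycle, a contradiction.
\end{proof}

\begin{lemma}\label{lem:piece}
Let $P$ be a planar digraph, $M\sub Y\sub V(P)$, and $k=|Y|$. Suppose we have a
facial partition of $Y\sm M$ into $\Oh(1)$ lists, and faithful emulators of size
at most $m$ for $(P,Y)$ and $(P^{\rev},Y)$. In time $\Ot(mk^{4/5})$ we can compute
an emulator for $(P,Y)$ of size $\Ot(k+|M|k^{4/5})$ whose non-terminals are new
vertices.
\end{lemma}

\begin{proof}
We build the emulator from \emph{segment trees}~\cite{Bentley}. The segment tree
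of a list of terminals is a balanced binary tree with these terminals as leaves,
new inner vertices, and edges directed towards the leaves. An interval of the list
is the set of leaves of $\Oh(\log k)$ subtrees. To \emph{link} a terminal $a$ to
the interval, we add edges from $a$ to the roots of these subtrees. We link $a$
only to terminals that it reaches in $P$, so no false connection arises. It
remains to provide all the true ones.

By Lemma~\ref{lem:main}, we get an ordering $\pi$ of $Y$ and each set
$R(a)=\reach_P(a,Y)$, $a\in Y$, as $\Ot(k^{4/5})$ intervals of $\pi$. In
particular, we can test membership in $R(a)$ in time $\Ot(1)$.

\paragraph{Pairs with an end in $M$.}
Build the segment tree of $\pi$ and link each $a\in M$ to the intervals of $R(a)$.
Do the same for $P^{\rev}$, with a separate tree, and reverse the edges so
obtained. This part has size $\Ot(k+|M|k^{4/5})$.

\paragraph{Pairs within $Y\sm M$.}
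Form all ordered pairs $(A,B)$ of distinct lists. Also halve each list
recursively, and at every halving form both ordered pairs $(A,B)$ of halves. Every
ordered pair of distinct vertices of $Y\sm M$ lies in some $A\times B$, and the
sum of $|A|+|B|$ over all pairs is $\Ot(k)$. For each pair, build the segment tree
of the list $B'$ from Lemma~\ref{lem:interval}. Link each $a\in A$ to
$R(a)\cap B'$, which consists of at most two intervals of $B'$. This part has size
$\Ot(k)$.

We find these intervals as follows. Merge the $\pi$-intervals of the sets $R(a)$,
$a\in A$, to determine $B'$, and sort a copy of $B'$ by $\pi$. For $a\in A$,
both $R(a)$ and $Y\sm R(a)$ consist of $\Ot(k^{4/5})$ intervals of $\pi$. With one
binary search per interval, we find an element of $B'\cap R(a)$ and an element of
$B'\sm R(a)$. If either is missing, we are done. Otherwise, the two elements cut
the cyclic order of $B'$ into two arcs. By Lemma~\ref{lem:interval}, membership in
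$R(a)$ changes exactly once along each arc, and a binary search locates the
change. A pair thus takes time $\Ot(|A|k^{4/5}+|B|)$. The sum over all pairs is
$\Ot(k\cdot k^{4/5})$, and $k\le m$.
\end{proof}

\subsection{The data structure}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Let $r=n^{30/43}$ and $s=n^{28/43}$. We work in phases of $\sqrt r$ updates. At
the start of a phase, we use Theorem~\ref{thm:division} to compute an $r$-division
of $G$ and, for each piece $P$, a facial partition of $\bnd P$ and an $s$-division
of $P$ into \emph{subpieces}. During the phase, pieces and subpieces only lose
edges. Inserted edges go to a separate set $F$, and their endpoints become
\emph{marked} until the phase ends. Thus $\Oh(\sqrt r)$ vertices are marked.

For a piece $P$, let $M_P$ be the set of marked vertices in $V(P)\sm\bnd P$, and
let $Y_P=\bnd P\cup M_P$. The sets $M_P$ are disjoint, and $|Y_P|=\Oh(\sqrt r)$.
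For a subpiece $Q$ of $P$, let $X_Q=\bnd Q\cup(Y_P\cap V(Q))$, where $\bnd Q$
refers to the $s$-division of $P$. We maintain:
\begin{enumerate}
\item for each subpiece $Q$, faithful emulators for $(Q,X_Q)$ and
$(Q^{\rev},X_Q)$, of size $\Ot(|X_Q|)$;
\item for each piece $P$, an emulator $J_P$ for $(P,Y_P)$, of size
$\Ot(\sqrt r+|M_P|\,r^{2/5})$.
\end{enumerate}
Lemma~\ref{lem:faithful} provides all of them at the start of a phase, in total
time $\Ot(n)$. This is $\Ot(n/\sqrt r)$ per update.

\paragraph{Edge updates.}
Apart from changing $F$, an update marks at most two vertices or removes an edge
from one piece and one subpiece. Marking a vertex changes at most one set $Y_P$
and at most one set $X_Q$, since shared vertices are terminals already. We
recompute the emulators of the $\Oh(1)$ affected subpieces by
Lemma~\ref{lem:faithful}, in time $\Ot(s)$.

Now let $P$ be one of the $\Oh(1)$ affected pieces. By Lemma~\ref{lem:glue}, the
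emulators of its subpieces glue to faithful emulators for $(P,Y_P)$ and
$(P^{\rev},Y_P)$. Their size is
\[
\Ot\Bigl(\sum_Q|X_Q|\Bigr)=\Ot\Bigl(\frac rs\sqrt s+|Y_P|\Bigr)=\Ot(r/\sqrt s).
\]
Lemma~\ref{lem:piece}, applied with $M=M_P$, turns them into a new $J_P$ of the
required size in time $\Ot(r^{7/5}/\sqrt s)$.

\paragraph{Query.}
To decide whether $u\leadsto v$, mark $u$ and $v$ and update the emulators as
above. Every marked vertex belongs to $Y_P$ for each piece $P$ containing it. So
by Lemma~\ref{lem:glue}, $F\cup\bigcup_PJ_P$ is an emulator for
$(G,\bigcup_PY_P)$, and $u,v$ are among its terminals. Its size is
\[
\Ot\Bigl(\frac nr\sqrt r+\sqrt r\cdot r^{2/5}\Bigr)=\Ot\bigl(n/\sqrt r+r^{9/10}\bigr).
\]
We search it from $u$, and then undo the changes made for this query.

\paragraph{Running time.}
Each operation costs
\[
\Ot\bigl(n/\sqrt r+s+r^{7/5}/\sqrt s+r^{9/10}\bigr).
\]
The first three terms equal $n^{28/43}$ and the last equals $n^{27/43}$. Only the
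rebuilding between phases is amortized, and it is charged to updates.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both barriers for dynamic planar reachability can be broken by running the
textbook transitive closure algorithm on compressed vectors. The compression uses
just one property of planar digraphs: $q$ reachability sets cut the vertices into
$\Oh(q^4)$ classes.

\paragraph{Faster algorithms.}
Our exponents are governed by the factor $k^{4/5}$ in Lemma~\ref{lem:main}. A
better count of types would lower it, but the two-layer scheme would still take
polynomial time per operation. Whether subpolynomial time is possible, as asked
in~\cite{KW}, remains open.

\appendix
\section{Thorup's labels}\label{app:labels}

For completeness, we recall the proof of Theorem~\ref{thm:labels}
from~\cite{Thorup}; nothing here is new. It uses the following form of the
Lipton--Tarjan lemma~\cite{LT}, \cite[Lemma~2.3]{Thorup}. In a planar graph with a
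rooted spanning tree and non-negative vertex weights, one can find in linear time
three tree paths starting at the root whose removal leaves only components of at
most half the total weight.

\paragraph{Layers.}
We may assume that $G$ is weakly connected. Add a vertex $\rho$ with one edge into
$G$, and let $L_0=\{\rho\}$. For $i\ge1$, let $L_i$ consist of the vertices outside
$L_{<i}=L_0\cup\dots\cup L_{i-1}$ that are reachable from $L_{<i}$ if $i$ is odd,
or that reach $L_{<i}$ if $i$ is even. Graph searches find the layers in linear
time, along with a spanning tree rooted at $\rho$. A tree path from the root
visits the layers in increasing order, and its part in each layer is a dipath in
one of the two directions.

The set $L_{<i+1}$ is closed under reachability in one direction, and $L_{<i+2}$
is its closure in the other. Hence a dipath of $G$ whose lowest layer is $L_i$
lies in $L_i\cup L_{i+1}$.

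\paragraph{Recursion.}
A call receives an induced subgraph $C$ of $G$, extended by a root vertex to a
planar graph. It also receives a spanning tree of this graph in which every path
from the root, with the root omitted, splits into at most two dipaths of $C$. We
start one call for each non-empty $C=G[L_i\cup L_{i+1}]$, $i\ge1$, obtaining the
root by contracting $L_{<i}$.

The call applies the Lipton--Tarjan lemma with unit weights on $V(C)$. This gives
at most six dipaths of $C$; let $S$ be their vertex set. For each such dipath $Q$
and each $v\in V(C)$, we add to $\Out(v)$ the first position on $Q$ that $v$
reaches in $C$, and to $\In(v)$ the last position on $Q$ that reaches $v$ in $C$,
if they exist. We find the first positions in linear time by searching backwards
from the vertices of $Q$ in order, never revisiting a vertex. The last positions
are symmetric. Then we recurse on each weak component of $C-S$, with $S$
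contracted into the root and the other components deleted.

Each vertex takes part in $\Oh(\log n)$ calls, which gives the bounds on time and
label size. Property~(i) holds by construction. For~(ii), a dipath from $u$ to $v$
lies in some initial $C$, and it is passed down intact until it meets a chosen
dipath $Q$, say at $z$. The position on $Q$ added to $\Out(u)$ is then at or
before $z$, and the one added to $\In(v)$ is at or after $z$. \qed

\end{document}
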